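\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Aa}{\mathbb{A}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[On Fujita's spectrum conjecture]{On Fujita's spectrum conjecture without boundedness of Fano varieties}
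\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Han and Li deduced from the BAB theorem that pseudo-effective thresholds of nef and big Weil divisors on $\epsilon$-lc pairs have finiteness and ACC properties. We give a direct proof, which uses neither the BAB theorem, nor complements, nor the ACC for log canonical thresholds. It also yields their two theorems on pseudo-effective polytopes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We work over $\Cc$. For a projective pair $(X,\Delta)$ and a big divisor $H$, the \emph{pseudo-effective threshold} is
\[
\tau(X,\Delta;H)=\inf\{t\ge0\mid K_X+\Delta+tH\text{ is pseudo-effective}\}.
\]
Fujita \cite{Fuj92,Fuj96} predicted that, for smooth polarized varieties of fixed dimension, these numbers can accumulate only at $0$, and that they satisfy the ACC if a reduced simple normal crossing boundary is allowed. Di Cerbo proved both statements \cite{DiC16,DiC17}.

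Han and Li treated singular pairs and Weil divisors. Let $\cT_{n,\epsilon}(\cI)$ be the set of all $\tau(X,\Delta;H)$, where $(X,\Delta)$ is a projective $\epsilon$-lc pair of dimension $n$ with coefficients in $\cI$, and $H$ is a nef and big $\Qq$-Cartier Weil divisor. The aim of this paper is a simpler proof of their main theorem.

\begin{theorem}[{\cite[Theorem 1.3]{HL17}}]\label{thm:main}
Fix a natural number $n$, a real number $\epsilon>0$, and a set $\cI\subset[0,1]$.
\begin{enumerate}
\item For $\cI$ finite and $\delta>0$, only finitely many elements of $\cT_{n,\epsilon}(\cI)$ are at least $\delta$.
\item For $\cI$ satisfying the DCC, the set $\cT_{n,\epsilon}(\cI)$ satisfies the ACC.
\end{enumerate}
\end{theorem}

The argument in \cite{HL17} runs a minimal model program and then quotes Birkar's solution of the BAB (Borisov--Alexeev--Borisov) conjecture \cite{Bir21}. The later variants known to us, in \cite{Bir23,CJ22}, quote it as well. That theorem carries nearly all of the difficulty. It rests on the boundedness of complements and effective birationality \cite{Bir19}, on the ACC theorems of \cite{HMX14,BZ16}, and on the toric case \cite{BB92}.

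We use none of these results. Theorem \ref{thm:main} needs only the following numerical bound, which is known as a consequence of BAB and which we prove directly.

\begin{theorem}\label{thm:index}
There is a number $R(n,\epsilon)$ with the following property. If $X$ is an $\epsilon$-lc Fano variety with $1\le\dim X\le n$, and $-K_X\equiv rH$ for a positive integer $r$ and a $\Qq$-Cartier Weil divisor $H$, then $r\le R(n,\epsilon)$.
\end{theorem}

The proof occupies Section \ref{sec:index}, which replaces the whole chain of results above. Its main inputs are Kawamata--Viehweg vanishing, the Angehrn--Siu lemma and Kawamata's subadjunction. It needs no minimal model program and no bounded families. The minimal model program enters only in the deduction of Theorem \ref{thm:main}.

\medskip

That deduction works just as well for several divisors. The \emph{pseudo-effective polytope} of $H_1,\dots,H_p$ is
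\[
P=\{t\in\Rr_{\ge0}^p\mid K_X+\Delta+\textstyle\sum t_iH_i\text{ is pseudo-effective}\}.
\]

\begin{theorem}[{\cite[Theorems 1.5 and 1.6]{HL17}}]\label{thm:polytope}
Fix $n,p,\epsilon,\cI$, and let $(X,\Delta)$ and $H_1,\dots,H_p$ vary subject to the conditions defining $\cT_{n,\epsilon}(\cI)$.
\begin{enumerate}
\item For $\cI$ finite and $\delta>0$, only finitely many sets $P\cap[\delta,\infty)^p$ occur.
\item For $\cI$ satisfying the DCC, the sets $P$ admit no infinite strictly decreasing chain.
\end{enumerate}
\end{theorem}

We do not treat \cite[Theorem 1.4]{HL17}, a separate statement on Cartier divisors and lc pairs whose proof does not use BAB.

\medskip

The proof of Theorem \ref{thm:index} goes as follows. Let $m$ be the least positive multiple of $r$ for which $|mH|$ is generically finite. The minimality of $m$ forces the Angehrn--Siu process to stop at a centre $G$ of bounded degree with respect to $mH$. On $G$ we bound log canonical thresholds from below (Proposition \ref{prop:lct}). This bounds the Cartier index of $H|_G$ (Lemma \ref{lem:cartier}), and hence $m$.

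Several ideas are borrowed. The reduction to Fano fibres follows Fujita, Di Cerbo and Han--Li. The choice of $m$, and the adjunction of Lemma \ref{lem:adj}, are adapted from \cite{HMX14,Bir19,Bir23}. Lemma \ref{lem:cartier} is a variant of a bound of Xu and Zhuang \cite[Theorem 1.5]{XZ21}, with a different proof.

Proposition \ref{prop:lct} is a version of the central estimate of \cite{Bir21}. Birkar uses complements to make a valuation toroidal. Our main new step is to obtain monomial coordinates from a dimension count instead. The count is in the spirit of Shokurov's saturation \cite{Sho03}; a growth comparison is also used to prove quasi-monomiality in \cite{ZV26}. We then apply Dirichlet approximation, as in the toric setting \cite{Hen83,BB92}. For the continuity of roots over monomial valuations needed there, compare \cite[Corollary 4.4]{Jia26}.

\section{Preliminaries}

\subsection{Singularities and divisors}
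We follow \cite{KM98}, except that $a(E,X,B)$ denotes the \emph{log} discrepancy. A pair is $\epsilon$-lc if all its log discrepancies are at least $\epsilon$. We may and do assume $\epsilon<1$. The prefix ``sub'' allows negative coefficients in $B$. Outside Section \ref{sec:spectrum}, all divisors have rational coefficients. Pullbacks of $\Qq$-Cartier divisors are often denoted by the same letter.

Under a generically finite crepant pullback, log discrepancies are multiplied by ramification indices \cite[proof of 5.20]{KM98}. We use klt inversion of adjunction \cite[5.50]{KM98}, and its consequence that being non-klt at a point is preserved when the point and the divisor specialize \cite[\S7]{Kol97}.

We regard $H^0(L)$ as the space of rational functions $h$ with $\dv h+L\ge0$, together with $0$. Suppose that $L$ is nef on a normal projective $k$-fold and that $V\subset H^0(L)$ defines a generically finite map. The degrees of this map and of its image are at most $L^k$. A nondegenerate variety has degree greater than its codimension, so
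\begin{equation}\label{eq:h0}
L^k\ge1\qquad\text{and}\qquad\dim V\le L^k+k.
\end{equation}

For a $\Qq$-divisor $N$, let $d_S$ be the denominator of its coefficient at a prime divisor $S$, and put
\[
\langle N\rangle=\sum_S(1-1/d_S)S.
\]

\subsection{Log canonical centres}
Let $X$ be projective and klt, $x\in X$ a smooth point, and $\Delta\ge0$ a $\Qq$-Cartier divisor. We say that $\Delta$ \emph{has centre $W$ at $x$} in either of two cases:
\begin{itemize}
\item $(X,\Delta)$ is klt at $x$, and $W=X$;
\item $(X,\Delta)$ is lc at $x$, exactly one lc place has centre containing $x$, and that centre is $W$.
\end{itemize}
The first lemma is the inductive step of Angehrn and Siu, followed by tie breaking.

\begin{lemma}[{\cite[6.7--6.9]{Kol97}, \cite[8.7.1]{Kol07}}]\label{lem:cut}
Let $M$ be ample, and let $\Delta\sim_\Qq aM$ have centre $W$ at $x$, with $k=\dim W>0$. Let $b>0$ be rational with $b^kM^k\cdot W>k^k$. Then for every $\delta\in(0,1)$ there is $\Delta'\sim_\Qq(a+b)M$ with $\Delta'\ge(1-\delta)\Delta$ that has a centre of dimension less than $k$ at $x$.
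\end{lemma}

\begin{lemma}[Nadel vanishing]\label{lem:nadel}
Suppose that $\Delta$ has centre $\{x\}$ at $x$. Let $L$ be a $\Qq$-Cartier Weil divisor with $L-K_X-\Delta$ ample. Then $L$ has a section that is nonzero at $x$ and vanishes at every other smooth point of $X$ where $(X,\Delta)$ is not klt.
\end{lemma}

\begin{proof}
Let $\pi\colon Y\to X$ be a log resolution. The subsheaf
\[
\pi_*\cO_Y(K_Y+\lceil\pi^*(L-K_X-\Delta)\rceil)\subset\cO_X(L)
\]
has no $H^1$, by Kawamata--Viehweg vanishing. On the smooth locus it is $\cO_X(L)$ times the multiplier ideal of $\Delta$, whose zero set has $x$ as an isolated point.
\end{proof}

\subsection{Subadjunction}
Let $(X,\Delta)$ be a quasi-projective pair with $\Delta\ge0$. A subvariety $W$ is an \emph{exceptional centre} if the pair is lc at its generic point, exactly one lc place $E$ has centre containing $W$, and that centre is $W$.

Let $G$ be the normalization of $W$. On a log resolution, write $K_E+\Delta_E$ for the restriction of $K_X+\Delta$ given by adjunction. The morphism $g\colon E\to G$ has connected fibres. For a prime divisor $S\subset G$, let $\lambda_S$ be the largest $\lambda$ such that $(E,\Delta_E+\lambda g^*S)$ is sub-lc over the generic point of $S$.

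\begin{theorem}[{\cite{Kaw98}, \cite[8.6.1]{Kol07}; see also \cite[1.2 and 1.3]{FH23}}]\label{thm:sub}
The divisor $\Theta=\sum(1-\lambda_S)S$ is effective. If $X$ is projective, then $(K_X+\Delta)|_G\sim_\Qq K_G+\Theta+\Pi$, where $\Pi$ is the pushforward of a nef $\Qq$-divisor on a resolution of $G$.
\end{theorem}

\section{Boundedness of Fano indices}\label{sec:index}

\subsection{Centres through a very general point}
To restrict a $\Qq$-Cartier Weil divisor to a subvariety through a smooth point $x$, we first move it off $x$. The result is a $\Qq$-divisor, well defined up to principal divisors.

\begin{lemma}\label{lem:adj}
Let $X$ be projective and $\epsilon$-lc, and let $x\in X$ be very general. Suppose that $\Delta$ has centre $W\ne\{x\}$ at $x$. Let $G$ be the normalization of $W$, and let $A$ be an ample $\Qq$-divisor on $X$. Then there are divisors $\Lambda$ and $F$ on $G$ such that
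\begin{enumerate}
\item $(G,\Lambda)$ is sub-$\epsilon$-lc and $K_G+\Lambda\sim K_X|_G$;
\item $0\le F\sim_\Qq(\Delta+A)|_G$;
\item $\Lambda+F\ge\langle N|_G\rangle$ for every $\Qq$-Cartier Weil divisor $N$ on $X$;
\item $\lceil-\Lambda\rceil\le2F$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $W=X$, take $\Lambda=0$. Otherwise $W$ is an exceptional centre, and we use the notation of Theorem \ref{thm:sub}.

\emph{Step 1: base change.} Let $f\colon X'\to X$ be a morphism from a normal $\Qq$-Gorenstein variety, \'etale at the generic point of a subvariety $W'$ that dominates $W$. Write $K_{X'}+B'=f^*K_X$. Let $S'$ be a prime divisor on the normalization $G'$ of $W'$, lying over a prime divisor $S\subset G$ with ramification index $e$. We claim that
\begin{equation}\label{eq:base}
e\lambda_S+\mult_{S'}(B'|_{G'})\le1.
\end{equation}
Indeed, $W'$ is an exceptional centre of $(X',f^*\Delta)$, and its lc place is birational to the base change of $E$ to $G'$. Since $S$ pulls back to $eS'$ near the generic point of $S'$, the threshold at $S'$ of the crepant sub-pair $(X',B'+f^*\Delta)$ is $e\lambda_S$. Deleting $B'$ adds $\mult_{S'}(B'|_{G'})$ to this threshold. The result is at most $1$, by Theorem \ref{thm:sub} for $(X',f^*\Delta)$.

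\emph{Step 2: the divisor $\Lambda$.} The subvarieties of $X$ form countably many families. By Noetherian induction on their bases, and because $x$ is very general, we may treat $W$ as a general member of a family $\cU\to T$ that dominates $X$.

Complete a transcendence basis of $\Cc(X)$ to one of $\Cc(\cU)$ by $l$ functions from $\Cc(T)$. After shrinking $T$, they give a smooth morphism $T\to\Aa^l$ and a generically finite morphism $\cU\to X\times\Aa^l$. The crepant pullback of $(X\times\Aa^l,0)$ to a resolution of $\cU$ has coefficients at most $1-\epsilon$. After resolving and shrinking again, it is log smooth over $T$.

Let $G'$ be the fibre of $\cU\to T$ corresponding to $W$. Let $X'$ be the component containing $G'$ of a fibre of $\cU\to\Aa^l$. Then $X'\to X$ is \'etale at the generic point of $G'$, the map $G'\to G$ is birational, and $G'$ has trivial normal bundle in $X'$. Thus, with $B'$ as in Step 1, the sub-pair $(G',B'|_{G'})$ is sub-$\epsilon$-lc and $K_{G'}+B'|_{G'}\sim K_X|_{G'}$.

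Let $\Lambda$ be the pushforward of $B'|_{G'}$ to $G$. It satisfies (1). By \eqref{eq:base} with $e=1$, we have $\Theta\ge\Lambda$.

\emph{Step 3: the divisor $F$.} Choose $0\le\Pi'\sim_\Qq\Pi+A|_G$ and put $F=\Theta-\Lambda+\Pi'$. This gives (2).

Given $N$ and $S$, apply \eqref{eq:base} to the index one cover of $N$ near the generic point of the image of $S$. This cover is \'etale over the smooth locus, and $B'=0$. As $N$ becomes Cartier, $e$ is a multiple of the denominator of $N|_G$ at $S$. Hence $\Theta\ge\langle N|_G\rangle$, which gives (3).

Finally take $N=K_X$. By (1) and (3), $\Lambda+F$ is effective, and it has coefficient at least $1/2$ wherever $\Lambda$ is not integral. This implies (4).
\end{proof}

\subsection{Log canonical thresholds}

\begin{proposition}\label{prop:lct}
Given positive integers $k,v$ and $\epsilon>0$, there is $c>0$ with the following property. Let $(G,B)$ be a projective sub-$\epsilon$-lc sub-pair of dimension $k$ with $K_G+B\sim_\Qq0$. Let $L\ge0$ be an ample $\Qq$-divisor such that $L\ge\lceil-B\rceil$, $L^k\le v$, and $H^0(L)$ contains algebraically independent functions $x_1,\dots,x_k$. Then $(G,B+cD)$ is sub-lc for every $0\le D\sim_\Qq L$.
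\end{proposition}

\begin{proof}
Here ``bounded'' means bounded in terms of $k$ and $v$. Let $V_j\subset H^0(jL)$ be the space of polynomials of degree at most $j$ in the $x_i$.

\emph{Step 1: tie breaking.} Take a resolution $Y\to G$ on which $(1:x_1:\dots:x_k)$ is a morphism to $\Pp^k$. Let $B_Y$ be the crepant pullback of $B$, and let $A\le L$ be the pullback of the hyperplane at infinity. Put $\ell=kv+1$. Since $A^k\ge1$ and $L\cdot A^{k-1}\le v$, the divisor $\ell A-L$ is big by Siu's criterion \cite[2.2.15]{Laz04}.

After passing to a higher $Y$, we therefore find $D'\ge D$ such that $\ell A-D'$ is ample, and such that $B_Y$ and $D'$ together have simple normal crossing support. Let $\gamma$ be the largest number for which $(Y,B_Y+\gamma D')$ is sub-lc. After increasing the coefficients of $D'$ slightly, we have
\[
B_Y+\gamma D'=E+\Xi,
\]
where $E$ is prime, is not a component of $\Xi$, and all coefficients of $\Xi$ are less than $1$. It suffices to bound $\gamma$ from below. So assume $\gamma<1$; then $\ell A-\gamma D'$ is ample.

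\medskip

\emph{Step 2: for some bounded $j$, there are algebraically independent $f_1,\dots,f_k\in V_j$ such that $\ord_E$ is a monomial valuation on $\Cc(f_1,\dots,f_k)$.}

Let $z$ be the coordinate on $\Aa^1$. Blow up $E\times\{0\}$ in $Y\times\Aa^1$, obtaining $\cY$ with exceptional divisor $\cE$. For $f\in\Cc(Y)^*$, let $\bar f$ be the restriction of $z^{-\ord_Ef}f$ to $\cE$. This is the initial form of $f$ along $E$: if $y$ is a local equation of $E$ and $t=y/z$, then $\Cc(\cE)=\Cc(E)(t)$ and $\bar f\in\Cc(E)\,t^{\ord_Ef}$.

The initial forms of elements of $V_j$ span a space $\bar V_j\ni1$ of dimension $\dim V_j=\binom{j+k}{k}$. Let $d_j\ge1$ be the transcendence degree of the field that they generate. If $d_j=k$, then any $f_1,\dots,f_k\in V_j$ with algebraically independent initial forms will do. So it is enough to prove the following claim and apply it at most $k$ times.

\smallskip
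\emph{Claim. If $J\ge j$ and $d_J=d_j=d<k$, then $J$ is bounded in terms of $j,k,v$.}
\smallskip

Let $E'$ and $Y'$ be the strict transforms of $E\times\Aa^1$ and $Y\times\{0\}$. For a small rational $\delta>0$, put $\Psi=\Xi+(1-\delta)(E'+Y')$. The divisor $E'+Y'$ is ample over $Y\times\Aa^1$, so
\[
\cR:=\ell A-(K_\cY+\cE+\Psi)\sim_\Qq(\ell A-\gamma D')+\delta(E'+Y')
\]
is ample over $\Aa^1$.

Now replace $\cY$ by a higher smooth model, unchanged over $z\ne0$, and replace $\cE+\Psi$ by its crepant pullback. We keep the name $\cE$ for the strict transform. The coefficients of $\Psi$ remain less than $1$. The divisor $\cR$ remains nef and big, both over $\Aa^1$ and on $\cE$. We choose the model so that:
\begin{itemize}
\item $\Psi$ and the fibre $z=0$ together have simple normal crossing support;
\item for $i=j,J$, the functions $z^{-\ord_Ef}f$ with $0\ne f\in V_i$ generate an invertible sheaf $\cO_\cY(\cA_i)$.
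\end{itemize}
The divisor $\cA_i$ is effective and free, does not contain $\cE$, and equals $iA$ over $z\ne0$. Its restriction to $\cE$ is generated by $\bar V_i$.

Let $\cE\to Z$ be the Stein factorization of the morphism defined jointly by $\bar V_j$ and $\bar V_J$. Then $\dim Z=d$, and $\cA_j|_\cE$, $\cA_J|_\cE$ are pulled back from free and big divisors $A_j$, $A_J$ on $Z$. Cut $Z$ by $d-1$ general members of $|A_j|$ to get a smooth curve $C$. Let $T\subset\cE$ be its preimage. The Hodge index inequality \cite[1.6.1]{Laz04} and \eqref{eq:h0} give
\begin{equation}\label{eq:lower}
A_J\cdot C\ge(A_J^d)^{1/d}\ge\left(\binom{J+k}{k}-d\right)^{1/d}.
\end{equation}
Put $s=\lfloor A_J\cdot C/J\rfloor$, and take general fibres $T_1,\dots,T_s$ of $T\to C$. Then $\frac1J\cA_J|_T-\sum T_i$ is nef.

For a general $A'\in|A|$, consider
\[
\cN=\lceil\tfrac1J\cA_J-\Psi\rceil+\ell A'+(d-1)\cA_j.
\]
This divisor is effective and does not contain $\cE$. Hence it has a nonzero section on each $T_i$. Moreover
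\[
\cN\sim_\Qq K_\cY+\cE+(d-1)\cA_j+\tfrac1J\cA_J+\cF+\cR,
\]
where the rounding error $\cF$ has coefficients in $[0,1)$, does not contain $\cE$, and has simple normal crossings with $\cE$.

Restrict $\cN$ first to $\cE$, then successively to the $d-1$ general divisors cutting out $T$, and finally to $\bigcup T_i$. By generality, $\cR$ stays nef and big and $\cF$ stays a simple normal crossing divisor with coefficients in $[0,1)$. So Kawamata--Viehweg vanishing makes each restriction surjective on sections, and
\[
H^0(\cY,\cN)\longrightarrow\bigoplus_{i=1}^sH^0(T_i,\cN|_{T_i})
\]
is onto. The source is a finite free $\Cc[z]$-module, and $z$ kills the target. Its rank is therefore at least $s$.

On a general fibre $Y$ we have $\lceil-\Psi\rceil\le\lceil-B_Y\rceil$. Push forward to $G$, and use $A\le L$ and $\lceil-B\rceil\le L$. By \eqref{eq:h0},
\[
s\le h^0\bigl(G,(2+\ell+kj)L\bigr)\le(2+\ell+kj)^kv+k.
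\]
Since $d<k$, the right side of \eqref{eq:lower} grows faster than $J$. Thus $J$ is bounded in terms of $j,k,v$, as claimed.

\medskip

\emph{Step 3: a Lipschitz estimate.} Let $\phi=(1:f_1:\dots:f_k)$, viewed as a morphism to $\Pp^k$ from a resolution of $Y$. Its degree $e$ is at most $j^kv$. For $h\in\Cc(G)^*$, let $\deg h$ be the degree of the pushforward by $\phi$ of its divisor of zeros, or equivalently of poles. If the divisor of zeros is at most an effective divisor $\Qq$-linearly equivalent to $bL$, then
\begin{equation}\label{eq:deg}
\deg h\le bL\cdot(\phi^*\cO(1))^{k-1}\le bj^{k-1}v.
\end{equation}

For $w\in\Rr^k$, let $\nu_w$ be the monomial valuation of $\Cc(f_1,\dots,f_k)$ with $\nu_w(f_i)=w_i$. Define the positively homogeneous function
\[
\psi_h(w)=\min\{\nu(h)\mid\nu\text{ extends }\nu_w\text{ to }\Cc(G)\}.
\]
We claim that $\psi_h$ is $(2\deg h)$-Lipschitz for the maximum norm $|\cdot|$.

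Let $\sigma_1,\dots,\sigma_e$ be the elementary symmetric functions of the roots of the characteristic polynomial of $h$. The Newton polygon gives $\psi_h(w)=\min_i\nu_w(\sigma_i)/i$. The poles of $\sigma_i$ on $\Pp^k$ are bounded by the pushforward of the poles of $h$. So $\sigma_i$ is a quotient of polynomials of degree at most $\deg h$. On a nonzero such polynomial, $\nu_w$ is a minimum of $(\deg h)$-Lipschitz linear functions of $w$. This proves the claim.

\medskip

\emph{Step 4: Dirichlet approximation.} Let $\omega=d\log f_1\wedge\dots\wedge d\log f_k$. Choose $0\le D''\sim_\Qq\ell A-D'$. There are $q\ge1$ and functions $g,h$ with
\[
\dv g=-q(\dv\omega+B)\ \text{ on }G,\qquad\dv h=q(\ell A'-D'-D'')\ \text{ on }Y.
\]
The form $\omega$ has at most simple poles, and only along zeros and poles of the $f_i$. With $f_0=1$, it follows that
\[
\tfrac1q\dv g\le L+\sum_{i=0}^k(\dv f_i+jL)
\]
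on $G$, and hence on every higher model. By \eqref{eq:deg} and Step 3, the functions $\psi:=\psi_g/q$ and $\psi_h/q$ are $\kappa$-Lipschitz for a bounded $\kappa\ge1$.

Let $u\in\Zz^k\setminus\{0\}$. Every extension of $\nu_u$ has the form $\lambda\ord_{S}$, where $\lambda\ge1/e$ and $S$ is a divisor over $G$ lying above a toric divisor. So $\omega$ has a simple pole along $S$, and
\begin{equation}\label{eq:disc}
a(S,G,B)=1+\ord_S\omega+\tfrac1q\ord_Sg=\tfrac1q\ord_Sg.
\end{equation}
As $(G,B)$ is sub-$\epsilon$-lc, we get $\psi(u)\ge\epsilon/e$.

Put $Q=\lceil2e\kappa/\epsilon\rceil$, and let $|w|=1$. Dirichlet's theorem gives an integer $1\le b\le Q^k$ and $u\in\Zz^k$ with $|bw-u|\le1/Q$. Then $u\ne0$, and
\[
b\,\psi(w)\ge\psi(u)-\kappa/Q\ge\epsilon/(2e).
\]
By homogeneity, $\psi(w)\ge c_1|w|$ for all $w$, where $c_1=\epsilon/(2eQ^k)$.

Finally take $w=(\ord_Ef_i)_i$. By Step 2, $\ord_E$ extends $\nu_w$; in particular $w\ne0$. By \eqref{eq:disc} and the choice of $h$,
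\[
a(E,G,B)\ge\psi(w)\ge c_1|w|,\qquad\ord_ED'\le-\psi_h(w)/q\le\kappa|w|.
\]
Therefore $\gamma=a(E,G,B)/\ord_ED'\ge c_1/\kappa$.
\end{proof}

\subsection{Cartier indices}

\begin{lemma}\label{lem:cartier}
Let $(G,\Gamma)$ be a projective pair of dimension $k$, and let $N$ be an ample $\Qq$-divisor with $\Gamma\ge\langle N\rangle$. Let $\alpha>0$ be rational, and suppose that $(G,\Gamma+\alpha D)$ is klt for every $0\le D\sim_\Qq N$. If $I$ is the least positive integer such that $IN$ is Cartier at a given point $o$, then
\[
I\alpha^kN^k\le(k+1)^k.
\]
\end{lemma}

\begin{proof}
Let $u$ be an $I$-th root of a local equation of $IN$. Let $U$ be the normalization in $\Cc(G)(u)$ of a small affine neighbourhood of $o$. By the minimality of $I$, this is a $\mu_I$-cover, and regular eigenfunctions with nontrivial character vanish above $o$. So there is a single point $\tilde o$ above $o$. The ramification index over a prime divisor $S$ is $d_S$. Since $\Gamma\ge\langle N\rangle$, the crepant pullback $\Gamma_U$ of $\Gamma$ is effective.

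Take $q\gg0$ and put $c=\alpha/q$. For each $j$, let $q_j\in(q-I,q]$ be congruent to $j$ modulo $I$. Consider the functions
\[
s=\sum_{0\le j<I/c}h_ju^{q_j}z^j,\qquad h_j\in H^0(G,q_jN),
\]
on $U\times\Aa^1$. They are regular, and invariant under $(u,z)\mapsto(\zeta u,\zeta^{-1}z)$ for $\zeta\in\mu_I$. Up to $o(q^{k+1})$, the dimension of this space, and the number of conditions for multiplicity at least $(k+1)/c$ at a smooth point, are respectively
\[
\frac{IN^k}{\alpha\,k!}\,q^{k+1}\qquad\text{and}\qquad\frac{(k+1)^k}{\alpha^{k+1}k!}\,q^{k+1}.
\]

Suppose that the lemma fails. Then for each smooth $y\in U$, some $s\ne0$ makes $(U\times\Aa^1,\Gamma_U+c\dv s)$ non-klt at $(y,1)$. Specializing $y$ to $\tilde o$, we obtain $s\ne0$ for which the pair is non-klt at $(\tilde o,1)$. By invariance, it is non-klt at all $I$ points $(\tilde o,\zeta)$.

Divide $s$ by the largest possible power of $z$, and let $\Sigma$ be the closure of its zero divisor in $U\times\Pp^1$. The restriction of $\Sigma$ to $z=0$ is the pullback of some $\dv h_j+q_jN$. By hypothesis and inversion of adjunction, $(U\times\Pp^1,\Gamma_U+c\Sigma)$ is klt at $(\tilde o,0)$. Its non-klt locus therefore meets $\{\tilde o\}\times\Pp^1$ in a finite set, and so it is finite over a neighbourhood of $\tilde o$.

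The degree of $c\Sigma$ on $\Pp^1$ is less than $I$, so relative Nadel vanishing applies to $\cO_{\Pp^1}(I-2)$. It shows that polynomials in $z$ of degree at most $I-2$, with coefficients in $\cO_{U,\tilde o}$, take arbitrary values at the $I$ points $(\tilde o,\zeta)$. But these values span a space of dimension at most $I-1$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:index}}
We first combine the three preceding results.

\begin{proposition}\label{prop:degree}
Given positive integers $n,v$ and $\epsilon>0$, there are $\eta>0$ and $m_0$ with the following property. Let $X$ be an $\epsilon$-lc Fano variety of dimension at most $n$, and $H$ an ample $\Qq$-Cartier Weil divisor. Let $M=mH$ with $m>m_0$, and suppose that $|M|$ is generically finite. If $\Delta\sim_\Qq aM$ with $a<\eta$ has a centre $W$ of dimension $k>0$ at a very general point $x$, then $M^k\cdot W>v$.
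\end{proposition}

\begin{proof}
Let $c\le1$ be a rational constant for Proposition \ref{prop:lct}, valid in all dimensions up to $n$ with volume bound $2^nv$. Put $\eta=c/2$. We assume $M^k\cdot W\le v$ and bound $m$.

Take $G,\Lambda,F$ from Lemma \ref{lem:adj}, with $F\sim_\Qq\eta M|_G$. The map given by $|M|$ is an immersion at $x$. So we may take $M$ effective and not through $x$, and then $H^0(M|_G)$ contains $k$ algebraically independent functions.

Choose a general $0\le\Omega\sim_\Qq-K_X|_G$ with small coefficients, so that $(G,\Lambda+\Omega)$ is sub-$\epsilon$-lc. By Lemma \ref{lem:adj}(4), Proposition \ref{prop:lct} applies to $B=\Lambda+\Omega$ and $L=M|_G+2F$. It gives
\[
a(E,G,\Lambda)\ge c\ord_ED
\]
for every divisor $E$ over $G$ and every $0\le D\sim_\Qq M|_G$. Since $F+\frac c4D\sim_\Qq\frac{3c}4M|_G$, the pair $(G,\Lambda+F+\frac c4D)$ is klt for all such $D$.

By Lemma \ref{lem:adj}(3), we can apply Lemma \ref{lem:cartier} with $\Gamma=\Lambda+F$, $N=H|_G$ and $\alpha=cm/4$. As $M^k\cdot W\ge1$ by \eqref{eq:h0}, every local index of $H|_G$ is at most $I_0=\lceil4(n+1)/c\rceil^n$. Thus $I_0!\,H|_G$ is an ample Cartier divisor, and
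\[
v\ge m^kH^k\cdot W\ge(m/I_0!)^k.
\]
So $m_0=v\,I_0!$ works.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:index}]
Let $m$ be the least positive multiple of $r$ such that $|mH|$ is generically finite. Put $M=mH$ and $L=(m-r)H\equiv K_X+M$. Then $|L|$ is not generically finite; this holds also when $m=r$. It suffices to bound $m$.

Define positive rational numbers $\eta_0=1,\eta_1,\dots,\eta_{2n}$ as follows. Given $\eta_i$, put $v_i=\lceil2n/\eta_i\rceil^n$, and choose $\eta_{i+1}\le\eta_i/2$ no larger than the constant $\eta$ of Proposition \ref{prop:degree} for $v_i$. Suppose that $m$ exceeds the $2n$ corresponding constants $m_0$.

Let $\Delta\sim_\Qq aM$, with $a<\eta_{i+1}$, have a centre of positive dimension at a very general point. By Proposition \ref{prop:degree}, Lemma \ref{lem:cut} applies with $b=\eta_i/2$. It lowers the dimension of the centre, and the new value of $a$ is less than $\eta_i$.

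Start with $\Delta=0$ at a very general point $y$. After at most $n$ steps we obtain $\Delta_y\sim_\Qq aM$ with $a<\eta_n$ and centre $\{y\}$. By Lemma \ref{lem:nadel}, $y$ is not a base point of $|L|$. The map given by $|L|$ therefore contracts a curve through $y$. Let $x\ne y$ be a very general point of that curve. Then $x$ is very general in $X$, it is not a base point of $|L|$, and $(X,\Delta_y)$ is klt at $x$.

Start again at $x$ with $(1+\delta)\Delta_y$, where $\delta>0$ is small. After at most $n$ further steps we obtain $\Delta\ge\Delta_y$ with centre $\{x\}$ at $x$, and with $\Delta\sim_\Qq a'M$ for some $a'<1$. By Lemma \ref{lem:nadel}, some section of $L$ vanishes at $y$ but not at $x$. This is impossible, because $x$ and $y$ have the same image.
\end{proof}

\section{Fujita's spectrum conjecture and pseudo-effective polytopes}\label{sec:spectrum}

\subsection{Separating half-spaces}
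Let $(X,\Delta)$, $H_i$ and $P$ be as in Theorem \ref{thm:polytope}, and put $R=R(n,\epsilon/2)$. Let $\cI^+$ be the set of finite sums of elements of $\cI$, allowing repetitions and the empty sum.

\begin{lemma}\label{lem:half}
For every $t\in\Rr_{\ge0}^p\setminus P$ there is a set
\[
Q=\{s\in\Rr_{\ge0}^p\mid\textstyle\sum d_is_i+\sigma\ge r\}
\]
containing $P$ but not $t$, where $d_i$ and $r\le R$ are positive integers and $\sigma\in\cI^+$.
\end{lemma}

\begin{proof}
After a small $\Qq$-factorialization \cite[1.4.3]{BCHM10}, we may assume that $X$ is $\Qq$-factorial. Since the $H_i$ are nef and big, there are $0\le H_i'\sim_\Qq H_i$ such that $(X,\Delta+\sum t_iH_i')$ is $\frac\epsilon2$-lc. Its log canonical divisor is not pseudo-effective. By \cite[1.3.3]{BCHM10}, a minimal model program for this pair ends with a Mori fibre space $Y\to Z$. The general fibre is an $\frac\epsilon2$-lc Fano variety.

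Write $\Delta=\sum a_j\Delta_j$, and use the same letters for pushforwards to $Y$. The classes of $K_Y$, the $H_i$ and the $\Delta_j$ generate a cyclic subgroup of $N^1(Y/Z)_\Qq\cong\Qq$. Its ample generator is represented by a Weil divisor $H_0$. Over $Z$ we then have
\[
-K_Y\equiv rH_0,\qquad H_i\equiv d_iH_0,\qquad\Delta_j\equiv b_jH_0,
\]
with integers $r,d_i>0$ and $b_j\ge0$. Theorem \ref{thm:index}, applied to the general fibre, gives $r\le R$.

Put $\sigma=\sum a_jb_j$. Then $K_Y+\Delta+\sum s_iH_i\equiv(\sum d_is_i+\sigma-r)H_0$ over $Z$. This divisor is pseudo-effective for $s\in P$, and anti-ample over $Z$ for $s=t$.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:polytope} and Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:polytope}]
(1) If $t\in[\delta,\infty)^p$ in Lemma \ref{lem:half}, then $d_i<R/\delta$ and $\sigma<R$. As $\cI$ is finite, this leaves finitely many sets $Q$. Each $P\cap[\delta,\infty)^p$ is cut out of $[\delta,\infty)^p$ by some of them.

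(2) Suppose that $P_1\supsetneq P_2\supsetneq\cdots$. Choose $t^{(k)}\in P_k\setminus P_{k+1}$, and use Lemma \ref{lem:half} to find $Q_k\supset P_{k+1}$ with $t^{(k)}\notin Q_k$. The set $\cI^+$ satisfies the DCC. So along a subsequence, $r$ is constant while $\sigma$ and all the $d_i$ are non-decreasing. In particular $Q_k\subset Q_l$ for some $k<l$. Then $t^{(l)}\in P_l\subset P_{k+1}\subset Q_l$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Theorem \ref{thm:polytope} with $p=1$, for which $P=[\tau(X,\Delta;H),\infty)$.
\end{proof}

\end{document}
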